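\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=magenta,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbS}{\mathbb{S}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\n}{\bar\nabla}
\newcommand{\Lap}{\bar\Delta}
\newcommand{\ph}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Christoffel--Minkowski flows for all solvable data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Christoffel--Minkowski problem; Curvature flow}

\begin{abstract}
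We determine exactly the data for which the constrained curvature flow of Bryan, Ivaki and Scheuer preserves convexity, and we prove exponential convergence for all of them. After a cut-off is inserted in its speed, the flow converges to the solution of the Christoffel--Minkowski problem for every smooth positive density for which a solution exists.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $1\le k\le n$ and $0<\ph\in C^\infty(\bbS^n)$. In the regular Christoffel--Minkowski problem one looks for a smooth, strictly convex body in $\bbR^{n+1}$ whose support function $s$ solves
\begin{equation}\label{CMP}
p_k(r[s])=\ph,\qquad r[s]:=\n^2s+s\bar g .
\end{equation}
Here $\bar g$ and $\n$ are the metric and the connection of the unit sphere, and $p_k$ is the $k$-th elementary symmetric function of the eigenvalues. We normalize it by $p_k(\bar g)=1$, and we normalize the spherical measure $d\omega$ to have total mass one. A solution can exist only if
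\begin{equation}\label{closure}
\int_{\bbS^n}u\,\ph(u)\,d\omega=0 .
\end{equation}
For $k=n$ this is also sufficient. For $k<n$, Guan and Ma \cite{GM03}, together with Sheng, Trudinger and Wang \cite{STW04}, proved existence under the additional hypothesis
\begin{equation}\label{GM}
r[f]\ge0,\qquad f:=\ph^{-\frac1k}.
\end{equation}

Bryan, Ivaki and Scheuer \cite{BIS23} approached \eqref{CMP} through the flow of convex hypersurfaces $\dot x=(\mu f(\nu)-F)\nu$. In terms of the support function it reads
\begin{equation}\label{flow}
\dot s=\mu(t)f-F,\qquad F:=p_k(r[s])^{-\frac1k},\qquad
\mu=\frac{\int_{\bbS^n}Fp_k\,d\omega}{\int_{\bbS^n}fp_k\,d\omega}.
\end{equation}
Their main theorem assumes \eqref{closure} and the \emph{strict} inequality $r[f]>0$. It states that the flow exists for all times from any strictly convex initial hypersurface and that, once the centroid is moved to the origin, it converges smoothly to a solution of \eqref{CMP} up to scale. Strictness is needed, even for $k=n$, in the pinching estimate on which their other estimates rest. To reach \eqref{GM} they approximate $\ph$, which leaves the behavior of the flow itself undecided. To our knowledge, this has remained the most general convergence theorem for a flow approach to \eqref{CMP} with $1<k<n$.

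In this paper we first put that theorem in its sharp form, and then we remove the convexity hypothesis on $\ph$ altogether.

\begin{thm}[Sharp convergence theorem]\label{thmA}
Let $1\le k\le n$ and let $0<\ph\in C^\infty(\bbS^n)$ satisfy \eqref{closure}. The following are equivalent.
\begin{enumerate}[(a)]
\item $k=n$, or \eqref{GM} holds.
\item For every smooth, closed, strictly convex initial hypersurface, the flow \eqref{flow} has a smooth, strictly convex solution on $[0,\infty)$.
\end{enumerate}
If they hold, then every such solution $s(t,\cdot)$ converges, without any recentering and exponentially fast in each $C^m(\bbS^n)$, to the support function of a smooth, strictly convex body with $p_k=\gamma\ph$ for a constant $\gamma>0$.
\end{thm}

To go beyond \eqref{GM}, we must therefore let the flow pass through non-convex functions. We call $s\in C^\infty(\bbS^n)$ \emph{admissible} if $r[s]$ lies everywhere in the cone $\Gamma_k=\{p_1>0,\dots,p_k>0\}$. We write
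\[
V(s)=\int_{\bbS^n}s\,p_k(r[s])\,d\omega,\qquad
\St(s)=(n+1)\int_{\bbS^n}s\,u\,d\omega,
\]
and $\tilde s=s-\ip{\St(s)}{u}$. For a convex body, $\St(s)$ is the Steiner point. A \emph{cut-off at height} $\delta>0$ is a smooth non-decreasing function $\chi\colon[0,\infty)\to[0,1]$ with
\[
\chi(0)=\chi'(0)=0,\qquad \chi>0\ \text{ on }(0,\infty),\qquad \chi=1\ \text{ on }[\delta,\infty).
\]
We consider the flow
\begin{equation}\label{cutflow}
\dot s=\mu(t)f-\chi(s)F,\qquad
\mu=\frac{\int_{\bbS^n}\chi(s)Fp_k\,d\omega}{\int_{\bbS^n}fp_k\,d\omega},
\end{equation}
which is identical to \eqref{flow} at all times at which $s\ge\delta$. By a convex body we mean a compact convex set with interior points. Its $k$-th area measure $S_k(K)$ is normalized to be $p_k\,d\omega$ in the smooth case.

\begin{thm}[Convergence for all solvable data]\label{thmB}
Let $1\le k\le n$ and let $0<\ph\in C^\infty(\bbS^n)$ satisfy \eqref{closure}. Let $s_0$ be positive and admissible, for instance the support function of any smooth, strictly convex hypersurface enclosing the origin. Let $\chi$ be a cut-off at a height
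\begin{equation}\label{delta0}
0<\delta\le\delta_0:=\frac{V(s_0)^{\frac1{k+1}}\int_{\bbS^n}\ph^{\frac1k}\,d\omega}{2\max_{\bbS^n}\big(n\ph^{\frac1k}-\Lap\ph^{\frac1k}\big)} .
\end{equation}
Then \eqref{cutflow} has a unique positive admissible solution on $[0,\infty)$ starting from $s_0$, and $\tilde s(t,\cdot)$ converges in $C^\infty(\bbS^n)$ to a function $s_\infty$. Moreover:
\begin{enumerate}[(a)]
\item If a convex body $K$ satisfies $dS_k(K)=\ph\,d\omega$, then $s_\infty$ is the support function of a homothetic copy of $K$.
\item Such a body exists if and only if $r[s_\infty]\ge0$ and $s_\infty\ge\delta$.
\end{enumerate}
\end{thm}

In particular, whenever the regular problem \eqref{CMP} is solvable, the flow \eqref{cutflow} consists of strictly convex hypersurfaces for large $t$, and it converges to the solution up to translation and scale. The proof of Theorem \ref{thmB} uses neither an existence theorem for \eqref{CMP} nor a constant rank theorem. In Theorem \ref{thmA}, the constant rank theorem serves only to show that the limit is strictly convex when $k<n$.

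\subsection*{Christoffel--Minkowski problem}
We refer to \cite{Sch14,HYZ25} for the background. The case $k=1$ was settled by Firey \cite{Fir67} and Berg \cite{Ber69}, and for bodies of revolution see \cite{Fir70,MU25}. For $1<k<n$ no explicit description of the solvable data is known. Theorem \ref{thmB} does not give one, since its criterion is read off from the limit of the flow.

Solvable data can be far from satisfying \eqref{GM}. For large $m$, the function $s=1+\frac12m^{-2}\cos(mu_1)$ is the support function of a strictly convex body. If $\ph=p_k(r[s])$, then $r[f]$ has an eigenvalue below $-cm^2$ along $\{u_1=0\}$.

Admissible solutions of \eqref{CMP} were constructed by elliptic methods in \cite{GMZ06}. For \emph{positive} admissible functions, Guan, Ma, Trudinger and Zhu \cite{GMTZ10} proved an Alexandrov--Fenchel inequality. We use it to identify the limit, and the purpose of the cut-off is to keep $s$ positive. We do not know whether the cut-off can be omitted in Theorem \ref{thmB}.

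\subsection*{Constrained curvature flows}
For $k=n$, Chou and Wang \cite{CW00} solved \eqref{CMP} by a logarithmic Gauss curvature flow starting from a suitably dilated hypersurface. Flows for the $L_p$ version of the problem with $p>1$, and for its Orlicz and capillary variants, are studied in \cite{Iva19,SY19,Zha23,JLL20,MWZ26}. These results do not cover \eqref{CMP}, which is the case $p=1$. Altering an equation for small values of the support function is a known device for $k=n$; see \cite{CW06,BIS21}, where the alteration is removed by a limiting process. Here one fixed, explicit $\delta$ is enough.

The flow \eqref{flow}, its conserved quantity and its monotone quantity are due to \cite{BIS23}. The new ingredient is a time-independent upper bound for the radii of curvature that needs no pinching and no sign of $r[f]$, see Proposition \ref{rho-bound}. Where the radii are large, the outward term $\mu f$ dominates the speed, and this makes the support function a barrier. The argument could fail at times when $\mu$ is small or the body drifts quickly. We show that both effects are controlled by the dissipation of the monotone quantity, which is integrable in time.

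\subsection*{Outline}
Section \ref{sec:prelim} contains notation and evolution equations, and Section \ref{sec:AF} a uniqueness result for stationary solutions. In Sections \ref{sec:mono} to \ref{sec:LTE} we estimate both flows at once and prove convergence up to translations. Theorem \ref{thmA} is proved in Section \ref{sec:weak} and Theorem \ref{thmB} in Section \ref{sec:general}.

\section{Basic conventions and evolution equations}\label{sec:prelim}

Integrals without further specification are taken over $\bbS^n$ with respect to $d\omega$. Semicolons denote covariant derivatives on $\bbS^n$. We write $\Lambda$ for the space of restrictions of linear functions, which is the kernel of $s\mapsto r[s]$. For admissible $s$ we put
\[
r=r[s],\qquad \rho=p_1(r)=\tfrac1n\Lap s+s,\qquad a^{ij}=-\frac{\partial F}{\partial r_{ij}},\qquad \tr a=a^{ij}\bar g_{ij}.
\]
The cone $\Gamma_k$ is convex, $(a^{ij})$ is positive definite, and $1/F$ is concave and homogeneous of degree one on $\Gamma_k$; see \cite{Gar59}. Thus
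\begin{equation}\label{concave}
a^{ij}r_{ij}=F,\qquad F''(B,B)\ge\tfrac2F(a^{ij}B_{ij})^2
\end{equation}
for all symmetric $B$. We have $\tr a=F^{k+1}p_{k-1}$, so the Newton--Maclaurin inequalities give
\begin{equation}\label{NM}
F\rho\ge1,\qquad \tr a\ge F^2,\qquad \tr a\ge F^2(F\rho)^{\frac1{k-1}}\quad\text{if }k\ge2.
\end{equation}

\begin{lemma}\label{large}
For all $L,\eta>0$ there is $N_0$ such that $LF\le\tr a+\eta$ wherever $\rho\ge N_0$.
\end{lemma}

\begin{proof}
If $k=1$, then $F=1/\rho$. If $k\ge2$ and $LF>\eta$, then \eqref{NM} gives $\tr a/F\ge(\eta/L)^{\frac k{k-1}}\rho^{\frac1{k-1}}$, which exceeds $L$ for large $\rho$.
\end{proof}

The tensor $\n r$ is totally symmetric. After symmetrization in $(i,j)$ and in $(p,q)$, the Ricci identity reads
$r_{ij;pq}=r_{pq;ij}+r_{ij}\bar g_{pq}-r_{pq}\bar g_{ij}$. Hence
\begin{equation}\label{HessF}
F_{;pq}=-a^{ij}r_{pq;ij}-F\bar g_{pq}+(\tr a)\,r_{pq}+F''(\n_pr,\n_qr).
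\end{equation}
Taking the trace and using \eqref{concave}, we get
\begin{equation}\label{LapF}
\tfrac1n\big(\Lap F-\tfrac2F|\n F|^2\big)\ge-a^{ij}\rho_{;ij}-F+\rho\tr a .
\end{equation}

The next lemma is a consequence of Blaschke's rolling principle.

\begin{lemma}\label{Steiner}
If $s$ is smooth and $0\le r[s]\le R\bar g$, then $\tilde s\ge\frac1{2R}\big(\int s\big)^2$.
\end{lemma}

\begin{proof}
Let $X(u)=\n s+su$, so that $\int X=\St(s)$. Both $s$ and $R-s$ are support functions. The corresponding convex sets contain the points $X(v)$ and $Ru-X(u)$ respectively, and their sum is the centered ball of radius $R$. Therefore $|X(v)-X(u)+Ru|\le R$, that is,
\[
2R\ip{X(u)-X(v)}{u}\ge|X(v)-X(u)|^2 .
\]
Integration in $v$ yields $2R\tilde s(u)\ge\int|X-\St(s)|^2\ge\int\tilde s^2\ge(\int s)^2$.
\end{proof}

Both flows are parabolic on admissible functions, which for \eqref{cutflow} we require to be positive. Short time existence and uniqueness are standard: one solves the local equation for a given function $\mu(t)$ and then applies a fixed point argument to $\mu$; compare \cite{McC05,BIS23}. The existence time and the bounds for all derivatives are uniform for initial data in a $C^\infty$-compact set of such functions.

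To treat the two flows together, we let $s$ be a smooth solution of \eqref{cutflow} on $[0,T)$, $T\le\infty$, in one of the following cases. Condition \eqref{closure} is always assumed.
\begin{enumerate}[(I)]
\item $\chi\equiv1$ and $r>0$. Here we put $z(t)=\St(s(t,\cdot))$ and $\delta=0$.
\item $\chi$ is a cut-off at an arbitrary height $\delta>0$, and $s$ is positive and admissible. Here we put $z(t)=0$.
\end{enumerate}
In both cases
\[
\hat s:=s-\ip{z(t)}{u}
\]
is positive and admissible. The letters $c$, $C$ denote positive constants that depend on $n,k,\ph,\chi$ and $s(0,\cdot)$, but not on $T$. The function $\chi$ and its derivatives are evaluated at $s$, and
\[
\Psi=\chi F,\qquad \cL=\partial_t-\chi a^{ij}\n_i\n_j .
\]

\begin{lemma}
In both cases we have
\begin{align}
\cL\hat s&=\mu f-\ip{\dot z}{u}-2\Psi+\chi\hat s\tr a,\label{Ev-s}\\
\cL\Psi&=\chi\Psi\tr a-\mu\chi a^{ij}r[f]_{ij}+\chi'F(\mu f-\Psi),\label{Ev-Psi}\\
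\cL\rho&\le\mu p_1(r[f])-\chi\rho\tr a+\frac Fn\Big(\frac{\chi'^2}{2\chi}-\chi''\Big)|\n s|^2+F\chi's.\label{Ev-rho}
\end{align}
\end{lemma}

\begin{proof}
The first identity follows from $\hat s_{;ij}=r_{ij}-\hat s\bar g_{ij}$ and \eqref{concave}. The second follows from $\dot F=-a^{ij}r[\mu f-\Psi]_{ij}$. For the third, we have $\dot\rho=\mu p_1(r[f])-\frac1n\Lap\Psi-\Psi$ and
\[
\Lap\Psi=\chi\Lap F+2\chi'\ip{\n s}{\n F}+F\chi''|\n s|^2+nF\chi'(\rho-s).
\]
Now insert \eqref{LapF} and use $\chi'\rho\ge0$ together with
\[
-\frac{2\chi}F|\n F|^2-2\chi'\ip{\n s}{\n F}\le\frac{F\chi'^2}{2\chi}|\n s|^2 .\qedhere
\]
\end{proof}

\section{Mixed volumes and uniqueness}\label{sec:AF}

Let $p_k(A_1,\dots,A_k)$ be the polarization of $p_k$. Since each $r[s_i]$ is a Codazzi tensor, the form
\[
V(s_0,\dots,s_k)=\int s_0\,p_k(r[s_1],\dots,r[s_k])
\]
is symmetric in all of its arguments; see \cite{GMTZ10}. We write $s^{[j]}$ for an argument repeated $j$ times. In particular, $\int\ell\,p_k(r[s])=0$ for $\ell\in\Lambda$, and $\int p_j(r[s])=\int s\,p_{j-1}(r[s])$ for $1\le j\le k$. So for positive admissible $s$,
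\begin{equation}\label{mixed-bounds}
\int p_k(r[s])\le(\max s)^k,\qquad V(s)\le\max s\int p_k(r[s]).
\end{equation}

The following lemma is a form of the inequality in \cite{GMTZ10}. We include a short proof by the method of Shenfeld and van Handel \cite{SvH19}.

\begin{lemma}\label{AF}
Let $s$ be positive and admissible. The kernel of the elliptic operator $Pv=p_k(r[v],r[s]^{[k-1]})$ is $\Lambda$. Moreover, there is $c_s>0$ such that all smooth $v$ satisfy
\[
V(v,s^{[k]})^2-V(s)\,V(v,v,s^{[k-1]})\ge c_s\dist_{L^2}(v,\bbR s+\Lambda)^2 .
\]
\end{lemma}

\begin{proof}
The operator $\mathcal T=(s/p_k)P$ is self-adjoint in $L^2(s^{-1}p_k\,d\omega)$, has discrete spectrum, and its quadratic form is $V(v,v,s^{[k-1]})$. Since $\mathcal Ts=s>0$, its largest eigenvalue is $1$ and is simple. By the spectral theorem it suffices to show that there is no other positive eigenvalue and that the kernel is $\Lambda$. For $k=1$ this is clear from $P=\frac1n\Lap+1$.

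For $k\ge2$, G\aa rding's inequality \cite{Gar59} states that
\[
(Pv)^2\ge p_k(r[s])\,p_k(r[v],r[v],r[s]^{[k-2]}),
\]
with equality only where $r[v]$ is a multiple of $r[s]$. If $\mathcal Tv=\sigma v$, we multiply by $s/p_k$ and integrate. By the symmetry of $V$ we obtain $\sigma^2\ge\sigma$, so $\sigma=1$ or $\sigma\le0$. If $\sigma=0$, then equality holds everywhere, and $Pv=0$ forces $r[v]=0$.
\end{proof}

In the rest of this section, $s$ is positive and admissible. The function $h$ is either positive and admissible, or it is the positive support function of an arbitrary convex body. We write $dS_h$ for $p_k(r[h])\,d\omega$ or for the $k$-th area measure respectively, and $V(h)=\int h\,dS_h$.

\begin{lemma}\label{Mink}
We have
\[
\int h\,dS_s\ge V(s)^{\frac k{k+1}}V(h)^{\frac1{k+1}},\qquad
\int s\,dS_h\ge V(h)^{\frac k{k+1}}V(s)^{\frac1{k+1}} .
\]
Equality in the first inequality implies $h\in\bbR s+\Lambda$.
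\end{lemma}

\begin{proof}
Let $h$ be positive and admissible, and put $g(\tau)=V((1-\tau)s+\tau h)^{\frac1{k+1}}$. By Lemma \ref{AF}, $g$ is concave on $[0,1]$, and
\begin{equation}\label{g2}
g''(0)\le-c_s'\dist_{L^2}(h,\bbR s+\Lambda)^2
\end{equation}
with $c_s'>0$ depending only on $s$. The first inequality is $g(1)\le g(0)+g'(0)$, and the second is obtained by exchanging $s$ and $h$. Equality in the first makes $g$ affine, and then \eqref{g2} gives the last claim.

For a general convex body, approximate $h$ uniformly by support functions $h_j$ of smooth, strictly convex bodies. Then $dS_{h_j}\to dS_h$ weakly, and both inequalities pass to the limit. The polynomials $g_j^{k+1}$ are bounded on $[0,1]$ by \eqref{mixed-bounds}, so a subsequence converges. The limit $g$ is concave and satisfies \eqref{g2}, and we conclude as before.
\end{proof}

For $\chi$ as in (I) or (II), we call $h$ \emph{stationary} if
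\[
dS_h=\gamma\,\ph\,\chi(h)^k\,d\omega\qquad\text{for some constant }\gamma>0 .
\]

\begin{prop}\label{unique}
If $s$ and $h$ are stationary for the same $\chi$ and $V(s)=V(h)$, then $h-s\in\Lambda$.
\end{prop}

\begin{proof}
Lemma \ref{Mink} gives
\[
\int(h-s)\,\ph\,\chi(s)^k\ge0,\qquad\int(s-h)\,\ph\,\chi(h)^k\ge0 .
\]
The sum of the two integrands is non-positive because $\chi$ is non-decreasing. So both integrals vanish, and $h=\theta s+\ell$ with $\theta\in\bbR$ and $\ell\in\Lambda$. Finally, $V(s)=\int h\,dS_s=\theta V(s)$.
\end{proof}

\section{Monotone quantity}\label{sec:mono}

Define
\[
\Theta(y)=\int_0^y\chi(\tau)^k\,d\tau,\qquad J(t)=\int\ph\,\Theta(s),\qquad D=-\dot J,\qquad\zeta=\frac\Psi f .
\]
In case (I), the first two statements of the next lemma are from \cite{BIS23}.

\begin{lemma}\label{monotone}
The quantity $V(s)$ is constant along the flow, and
\begin{equation}\label{D}
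D=\int\ph\chi^k(\Psi-\mu f)=\int fp_k\,(\zeta^k-\mu^k)(\zeta-\mu)\ge0 .
\end{equation}
Moreover, $\int_0^TD\,dt\le J(0)$.
\end{lemma}

\begin{proof}
We have $\dot s=f(\mu-\zeta)$, and the definition of $\mu$ says that $\int fp_k(\zeta-\mu)=0$. Hence $\frac d{dt}V(s)=(k+1)\int\dot s\,p_k=0$. Since $\ph\chi^k=\zeta^kp_k$, we also obtain \eqref{D}. Finally, $J=\int\ph\,\Theta(\hat s)\ge0$, where in case (I) we use \eqref{closure}.
\end{proof}

\begin{lemma}\label{C0}
We have $\hat s\le C$, $\int s\ge c$, $c\le\int p_k\le C$ and $\int\chi^k\ge c$.
\end{lemma}

\begin{proof}
From $\Theta(y)\ge y-\delta$ and $J\le J(0)$ we get $\int\hat s\le C$. As $\hat s>0$ and $\Lap\hat s+n\hat s>0$, the mean value inequality gives $\max\hat s\le C\int\hat s\le C$. Since $V(\hat s)=V(s)$ is a positive constant, \eqref{mixed-bounds} yields both bounds for $\int p_k$, and also $\max\hat s\ge c$. Thus $\int s=\int\hat s\ge c$. Together with $\hat s\le C$, this shows that $\hat s\ge c/2$ on a set of measure bounded away from zero. The last claim follows.
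\end{proof}

The next lemma is our substitute for the two-sided bound on $\mu$ that is obtained from pinching in \cite{BIS23}.

\begin{lemma}\label{mu}
There are constants $c_0,c_1,C_1>0$ such that
\begin{equation}\label{mu-bounds}
c_0-D\le\mu\le C,\qquad|\dot z|\le C\sqrt{D(1+D)},
\end{equation}
and
\begin{equation}\label{push}
\mu f-\ip{\dot z}{u}\ge c_1-C_1D\quad\text{on }\bbS^n .
\end{equation}
\end{lemma}

\begin{proof}
By H\"older's inequality and Lemma \ref{C0},
\[
\mu\le C\,\frac{\int p_k^{(k-1)/k}}{\int p_k}\le C\Big(\int p_k\Big)^{-\frac1k}\le C .
\]
Using $F^kp_k=1$, we also have
\[
c\le\int\chi^k\le\Big(\int\chi^{k+1}F\Big)^{\frac k{k+1}}\Big(\int p_k\Big)^{\frac1{k+1}} .
\]
Hence the first expression in \eqref{D} gives $D+C\mu\ge c\int\chi^{k+1}F\ge c$, which is the lower bound for $\mu$.

The bound for $\dot z$ concerns only case (I). There $p_k=\ph\zeta^{-k}$. Since $(1-y^k)(1-y)\ge(1-y)^2$ for $y>0$, the two expressions in \eqref{D} give
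\[
\int f\ph\,\frac{(\zeta-\mu)^2}\zeta\le D,\qquad\int f\ph\,\zeta\le D+C .
\]
By the Cauchy--Schwarz inequality, $|\dot z|\le C\int|\zeta-\mu|\le C\sqrt{D(1+D)}$. Finally, \eqref{push} follows from \eqref{mu-bounds} and Young's inequality.
\end{proof}

\begin{lemma}\label{positive}
In case (II) we have $s\ge c$. Consequently, $\chi\ge c$ in both cases.
\end{lemma}

\begin{proof}
Let $m(t)=\min s(t,\cdot)$. At a minimum point $r\ge m\bar g$, so $F\le1/m$. Since $\chi(y)\le Cy^2$, we get
\[
\dot m\ge\mu\min f-Cm
\]
for almost every $t$. Put $t_1=1+J(0)/c_0$. For $t\le t_1$ we have $m(t)\ge e^{-Ct_1}m(0)$. By \eqref{mu-bounds} and Lemma \ref{monotone}, the integral of $\mu$ over any interval of length $t_1$ is at least $c_0t_1-J(0)=c_0$. Hence $m(t)\ge e^{-Ct_1}c_0\min f$ for $t\ge t_1$.
\end{proof}

\section{Curvature estimates}\label{sec:curv}

\begin{prop}\label{rho-bound}
In both cases, $\rho\le C$.
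\end{prop}

\begin{proof}
Fix $T'<T$ and let $N$ be the maximum of $\rho$ on $[0,T']\times\bbS^n$. We may assume $N\ge1$ and $N\ge4\max\rho(0,\cdot)$. We have $0<\hat s\le C$ and $|\Lap\hat s|\le CN$. The standard interpolation inequality
\[
\|\n v\|_\infty^2\le C\|v\|_\infty\big(\|\Lap v\|_\infty+\|v\|_\infty\big)
\]
therefore gives $|\n\hat s|^2\le CN$. The last two terms of \eqref{Ev-rho} are present only in case (II), where $s=\hat s$. So by Lemmas \ref{mu} and \ref{positive},
\begin{equation}\label{Lrho}
\cL\rho\le C-c\rho\tr a+CNF .
\end{equation}

Choose $\ep>0$, independent of $T'$ and $N$, such that $\ep\hat s\le\frac14$ and $\ep C_1J(0)\le\frac14$. Define
\[
Q=\frac\rho N-\ep\hat s .
\]
Wherever $Q\ge\frac14$ we have $\rho\ge N/4$. At such points \eqref{Lrho}, \eqref{Ev-s} and \eqref{push} give
\[
\cL Q\le\frac CN-\frac c4\tr a+CF-\ep c_1+\ep C_1D .
\]
By Lemma \ref{large} there is $N_1$, independent of $T'$, such that the sum of the first four terms on the right is non-positive if $N\ge N_1$.

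Suppose $N\ge N_1$. Then $\cL Q\le\ep C_1D(t)$ on $\{Q\ge\frac14\}$, and $Q\le\frac14$ at $t=0$. The maximum principle yields
\[
Q\le\frac14+\ep C_1\int_0^{T'}D\,dt\le\frac12\quad\text{on }[0,T']\times\bbS^n .
\]
But $Q\ge\frac34$ at a point where $\rho=N$. Hence $N<N_1$.
\end{proof}

\begin{lemma}\label{F-bound}
In both cases, $\hat s\ge c$ and $c\le F\le C$.
\end{lemma}

\begin{proof}
In case (I) we have $0<r\le n\rho\bar g\le C\bar g$, so $\hat s\ge c$ by Lemmas \ref{Steiner} and \ref{C0}. In case (II) this is Lemma \ref{positive}. Moreover, $F\ge1/\rho\ge c$ by \eqref{NM}.

For the upper bound we use Tso's quotient \cite{Tso85}. Fix $b>0$ with $\hat s\ge2b$ and put
\[
Z=\frac\Psi{\hat s-b},
\]
so that $cF\le Z\le CF$. By \eqref{D} and \eqref{mu-bounds}, $|\dot z|\le C(1+\max F)$. At a spatial maximum of $Z$, equations \eqref{Ev-s} and \eqref{Ev-Psi} thus give
\[
(\hat s-b)\,\partial_tZ\le\cL\Psi-Z\cL\hat s\le-\chi(bZ-C)\tr a+C(Z+Z^2).
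\]
Since $\chi\ge c$ and $\tr a\ge F^2\ge cZ^2$, the right-hand side is negative for large $Z$.
\end{proof}

\section{Long time existence and convergence}\label{sec:LTE}

The global term is an obstacle to the usual regularity theory, because $\dot\mu$ is not yet under control; see \cite[Sec.~6]{BIS23}. In the Gauss map parametrization a substitution removes this difficulty.

\begin{lemma}\label{regularity}
In both cases, $r$ ranges in a compact subset of $\Gamma_k$, and all space and time derivatives of $\hat s$, $\dot s$ and $\mu$ are bounded independently of $T$.
\end{lemma}

\begin{proof}
The short time solution provides the bounds near $t=0$, so interior estimates in time suffice. We first bound $r$. If $k\ge2$, then $p_2>0$ gives $|r|\le n\rho\le C$. If $k=1$, then $a^{ij}=\frac1nF^2\bar g^{ij}$. So $\cL$ is uniformly parabolic, and $\cL\Psi$ is bounded by \eqref{Ev-Psi}. The Krylov--Safonov estimate \cite{Kry87} bounds $\Psi(t,\cdot)$ in a H\"older norm. As $\hat s$ is bounded in $C^1$, the function $\rho=\chi/\Psi$ is bounded in a H\"older norm too, and elliptic Schauder estimates give $|r|\le C$. Since also $p_k\ge c$, for every $k$ the tensor $r$ ranges in a compact convex subset of $\Gamma_k$.

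On a time interval of length at most one starting at $t_0$, put
\[
M(t)=\int_{t_0}^t\mu\,d\tau,\qquad w=s-\ip{z(t_0)}{u}-M(t)f .
\]
Then $w$ and its first two spatial derivatives are bounded. Recalling that $\chi\equiv1$ or $z=0$, we find
\[
\dot w=-\chi\big(w+M(t)f\big)\,F\big(r[w]+M(t)\,r[f]\big).
\]
The right-hand side is uniformly elliptic and concave in $\n^2w$, and it is smooth in $u$ and $w$. Its explicit time derivative is bounded, because $\dot M=\mu$ is bounded. Krylov's interior estimate for concave parabolic equations \cite[Sec.~5.5]{Kry87} gives a uniform $C^{2+\alpha,1+\alpha/2}$ bound for $w$. Schauder estimates for the differentiated equation then bound all spatial derivatives. The time derivatives are bounded in turn by means of \eqref{cutflow} and the formula for $\mu$.
\end{proof}

\begin{prop}\label{convergence}
In case (II) the solution exists for all times. In case (I), if $T<\infty$, it extends smoothly and admissibly to $t=T$.

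In either case, if $T=\infty$, then there is a positive, admissible, stationary function $s_*$ with $V(s_*)=V(s(0,\cdot))$ such that $\tilde s(t,\cdot)\to\tilde s_*$ in $C^\infty(\bbS^n)$.
\end{prop}

\begin{proof}
The first two claims follow from Lemmas \ref{F-bound} and \ref{regularity} and short time existence. Let $T=\infty$. The function $D$ is non-negative, integrable and uniformly Lipschitz, so $D\to0$. Every sequence $t_j\to\infty$ has a subsequence along which $\hat s$ converges smoothly to a positive admissible function $s_*$. By \eqref{D}, $\zeta$ is a positive constant in the limit. Since $p_k=\zeta^{-k}\ph\chi^k$, the function $s_*$ is stationary. All these limits have the same value of $V$. By Proposition \ref{unique} they differ by elements of $\Lambda$, so $\tilde s_*$ does not depend on the subsequence.
\end{proof}

\begin{prop}\label{exponential}
In case (I) with $T=\infty$, the function $s(t,\cdot)$ itself converges, exponentially fast in each $C^m(\bbS^n)$.
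\end{prop}

\begin{proof}
Let $s_\infty=\lim\tilde s$. It is positive and admissible, with $p_k(r[s_\infty])=\gamma\ph$. The function $v=\tilde s-s_\infty$ is $L^2$-orthogonal to $\Lambda$ and tends to zero in $C^\infty$. Let $P$ be the operator of Lemma \ref{AF} for $s_\infty$, and let $\|\cdot\|$ be the $W^{2,2}$-norm. Since $\ker P=\Lambda$,
\begin{equation}\label{elliptic}
\|v\|\le C\|Pv\|_{L^2}.
\end{equation}
Expanding the identity $V(s_\infty+v)=V(s_\infty)$, we obtain
\begin{equation}\label{quadratic}
\Big|\int\ph v\Big|\le C\|v\|^2 .
\end{equation}

By Lemma \ref{F-bound}, $\zeta$ and its weighted mean $\mu$ range in a compact subset of $(0,\infty)$. So \eqref{D} gives $\|\zeta-\mu\|_{L^2}^2\le CD$. Expanding $p_k(r[s_\infty+v])=\zeta^{-k}\ph$, we therefore find
\[
kPv=(\mu^{-k}-\gamma)\ph+E,\qquad\|E\|_{L^2}\le C\sqrt D+o(1)\|v\|
\]
as $t\to\infty$. We multiply by $s_\infty$ and integrate. Since $\int s_\infty Pv=\gamma\int\ph v$, inequality \eqref{quadratic} shows that $|\mu^{-k}-\gamma|\le C\sqrt D+o(1)\|v\|$. Now \eqref{elliptic} yields $\|v\|\le C\sqrt D$ for large $t$, and hence
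\[
\int_t^\infty D\,d\tau=J(t)-\int\ph s_\infty=\int\ph v\le CD(t).
\]
It follows that $\int_t^\infty D\,d\tau$ decays exponentially. As $\|\dot s\|_{L^2}\le C\sqrt D$, so does $\int_t^{t+1}\|\dot s\|_{L^2}\,d\tau$. Thus $s$ converges exponentially in $L^2$. Interpolation with the bounds of Lemma \ref{regularity} completes the proof.
\end{proof}

\section{The weakly convex case}\label{sec:weak}

The gradient terms in the next lemma are handled by inverse concavity, as in \cite{And07}.

\begin{lemma}\label{preserve}
In case (I), if \eqref{GM} holds, then the mean curvature $H=\tr r^{-1}$ satisfies $\cL H\le H\tr a$.
\end{lemma}

\begin{proof}
By \eqref{HessF},
\[
\cL r_{pq}=-(\tr a)\,r_{pq}+\mu\,r[f]_{pq}-F''(\n_pr,\n_qr).
\]
Choose an orthonormal frame in which $r$ is diagonal at the given point, with eigenvalues $\lambda_p$. Using the symmetry of $\n r$, we get
\begin{align*}
\cL H={}&H\tr a-\mu\sum_p\lambda_p^{-2}\,r[f]_{pp}\\
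&+\sum_p\lambda_p^{-2}\Big(F''(\n_pr,\n_pr)-2\sum_q\lambda_q^{-1}a^{ij}r_{iq;p}r_{jq;p}\Big).
\end{align*}
The function $A\mapsto F(A^{-1})=(p_n(A)/p_{n-k}(A))^{1/k}$ is concave on positive definite matrices; see \cite{And07}. Its second derivative at $r^{-1}$ in the direction $r^{-1}Br^{-1}$ equals $F''(B,B)-2a^{ij}(Br^{-1}B)_{ij}$. So each bracket above is non-positive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Assume (a), and let $[0,T)$ be the maximal interval on which the solution is smooth and strictly convex. Suppose $T<\infty$. By Proposition \ref{convergence}, $s$ extends smoothly and admissibly to $t=T$. If $k=n$, admissibility means $r>0$. If \eqref{GM} holds, then Lemmas \ref{preserve} and \ref{regularity} give $H\le Ce^{Ct}$, and again $r>0$ at $t=T$. Either way the solution can be continued, a contradiction. This proves (b).

By Propositions \ref{convergence} and \ref{exponential}, $s$ converges exponentially to an admissible function with $r\ge0$ and $p_k=\gamma\ph$. For $k=n$ the limit has $r>0$. For $k<n$ we apply the constant rank theorem \cite[Thm.~1.2]{GM03}: under \eqref{GM}, every $C^4$ solution of \eqref{CMP} with $r\ge0$ has $r>0$.

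Now assume that (a) fails. Then $k<n$, and there are $u_0\in\bbS^n$ and a unit vector $e\perp u_0$ with $r[f](e,e)<0$ at $u_0$. Let
\[
h(u)=\sqrt{1-\ip ue^2}
\]
be the support function of the unit disc in $e^\perp$. Away from $\pm e$, the tensor $r[h]$ has the eigenvalue $0$ along the meridians through $\pm e$, and the eigenvalue $1/h$ with multiplicity $n-1$. Choose a smooth convex function $\eta$ with $\eta(y)=\frac12$ for $y\le\frac14$ and $\eta(y)=y$ for $y\ge\frac34$. Then $s_0=\eta(h)$ is smooth, and
\[
r[s_0]=\eta'\,r[h]+(\eta-h\eta')\bar g+\eta''\,dh\otimes dh .
\]
The three coefficients are non-negative, and the first two never vanish together. So $r[s_0]\ge0$ has rank at least $n-1\ge k$, and $s_0$ is admissible.

Near $u_0$ we have $s_0=h$, and $F$ is a constant multiple of $h$. Hence $r[s_0](e,e)=r[F](e,e)=0$ at $u_0$. The admissible solution of \eqref{flow} starting from $s_0$ therefore satisfies
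\[
\partial_t\,r(e,e)=\mu\,r[f](e,e)<0\quad\text{at }(0,u_0).
\]
For small $\ep>0$, the solutions starting from the strictly convex data $s_0+\ep$ exist on a common time interval with uniform bounds. At $u_0$ they satisfy
\[
r(e,e)\le\ep-ct+Ct^2
\]
with $c$ and $C$ independent of $\ep$. Choosing first $t$ and then $\ep$ small makes this negative. By uniqueness, (b) fails.
\end{proof}

\begin{rem}
For arbitrary $\ph$ satisfying \eqref{closure}, our estimates give an alternative for strictly convex solutions of \eqref{flow}. Either the flow stays strictly convex and converges exponentially to a convex solution of $p_k=\gamma\ph$, or a radius of curvature vanishes at a finite time $T$. In the second case $\tilde s(T,\cdot)$ is still smooth, positive and admissible, so it can serve as initial datum in Theorem \ref{thmB}.
\end{rem}

\section{The general case and completion of the proof}\label{sec:general}

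It remains to show that the cut-off does not affect a convex solution. The upper bound for the radii in the next proof is the classical one; compare \cite{GM03}.

\begin{lemma}\label{inradius}
Let $h$ be a positive admissible function with $r[h]\ge0$ and $V(h)=V(s_0)$, and suppose $p_k(r[h])=\gamma\ph$ for a constant $\gamma$. Then $\tilde h\ge\delta_0$.
\end{lemma}

\begin{proof}
Put $\psi=(\gamma\ph)^{1/k}=1/F$ and $R=\max(n\psi-\Lap\psi)$. At a maximum point of $\rho=p_1(r[h])$, inequalities \eqref{LapF} and \eqref{NM} give
\[
-\frac{\Lap\psi}{n\psi^2}\ge-\frac1\psi+\frac\rho{\psi^2}.
\]
Hence $n\rho\le R$, and so $0\le r[h]\le R\bar g$. We have $\int h=\int\rho\ge\int\psi$ by \eqref{NM}. We also have $\int h\ge V(h)^{\frac1{k+1}}$, by Lemma \ref{Mink} with $s=1$. Now Lemma \ref{Steiner} yields
\[
\tilde h\ge\frac{V(s_0)^{\frac1{k+1}}\int\psi}{2R}=\delta_0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
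Long time existence and convergence follow from Proposition \ref{convergence}. Moreover, there is $\ell\in\Lambda$ such that $s_*=s_\infty+\ell$ is positive, admissible and stationary for $\chi$, with $V(s_*)=V(s_0)$.

(a) After a translation and a dilation of $K$, its support function $h$ is positive and satisfies $V(h)=V(s_0)$ and $dS_h=\gamma'\ph\,d\omega$ for some $\gamma'>0$. We first show that $h$ is smooth. Let $\chi_1$ be a cut-off at height $\min h$. Then $h$ is stationary for $\chi_1$. Proposition \ref{convergence} holds for every height, so the flow with cut-off $\chi_1$ starting from $s_0$ produces a positive admissible function that is stationary for $\chi_1$ and has the same value of $V$. By Proposition \ref{unique}, it differs from $h$ by an element of $\Lambda$. Thus $h$ is smooth and admissible.

Lemma \ref{inradius} now gives $\tilde h\ge\delta_0\ge\delta$. Hence $\chi(\tilde h)\equiv1$, and $\tilde h$ is stationary for $\chi$. A second application of Proposition \ref{unique} shows that $\tilde h-s_*\in\Lambda$. Therefore $s_\infty=\tilde h$.

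(b) If $K$ exists, we have just seen that $r[s_\infty]\ge0$ and $s_\infty\ge\delta$. Conversely, assume these two inequalities. We have $p_k(r[s_*])=\gamma\ph\chi(s_*)^k$ and $\int\ell\,p_k(r[s_*])=0$. Together with \eqref{closure}, this gives
\[
\int\ell\,\ph\,\big(1-\chi(s_*)^k\big)=0 .
\]
Wherever $\chi(s_*)<1$ we have $s_*<\delta\le s_\infty$, and thus $\ell<0$. It follows that $\chi(s_*)\equiv1$ and $p_k(r[s_\infty])=\gamma\ph$. So $\gamma^{-1/k}s_\infty$ is the support function of a convex body whose $k$-th area measure is $\ph\,d\omega$.
\end{proof}

\end{document}
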